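\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=[rgb]{0, 0.6, 0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\rem}{\ell_2 \left( \frac{1}{n} \right)}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title[Two-spectra problems with arbitrary rational boundary conditions]{On two-spectra inverse problems with arbitrary rational Herglotz--Nevanlinna boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B07, 34B24, 34L40, 47A75, 47E05}

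\keywords{two-spectra inverse problem, one-dimensional Schr\"{o}dinger equation, eigenparameter dependent boundary conditions, non-interlacing spectra, common eigenvalues}

\begin{document}

\begin{abstract}
We characterize the spectra of two one-dimensional Schr\"{o}dinger problems that differ only in the boundary condition at one endpoint, the two conditions being given by arbitrary rational Herglotz--Nevanlinna functions of the eigenvalue parameter. The spectra need not interlace and need not be disjoint. We also parametrize all problems with given spectra by explicit finite-dimensional convex sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results} \label{sec:introduction}

Borg~\cite{B46} discovered that the potential of the equation
\begin{equation} \label{eq:SL}
  -y''(x) + q(x)y(x) = \lambda y(x), \qquad 0 < x < \pi,
\end{equation}
can be recovered from two spectra, obtained by changing the boundary condition at one endpoint and keeping it at the other. For constant boundary conditions, the pairs of sequences that arise in this way are described by two requirements: they interlace and they have suitable asymptotics \cite{LG64}, \cite{M77}. Results of the same kind hold for distributional potentials \cite{HM04}, \cite{SS05} and for potentials with an inverse square singularity \cite{AHM07a}, \cite{Ga65}.

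For boundary conditions containing the eigenvalue parameter, see \cite{BBW04} for uniqueness results, \cite{G05} for the case of linear dependence, and \cite{AHM07b} for a related three-spectra problem. The most complete result known to us is due to Guliyev~\cite{G18}. He characterized the two spectra for boundary conditions given by rational Herglotz--Nevanlinna functions, and found all problems with these spectra, under two assumptions: the two functions at the variable endpoint \emph{differ by a constant}, and the spectra are \emph{disjoint}. A version for distributional potentials is given in~\cite{G19}. Under these assumptions the spectra still interlace. In this paper we remove both assumptions, and we also allow an inverse square singularity at the other endpoint. Interlacing is then lost, and we determine exactly by how much it can fail.

Let $\mathscr{R}$ be the set consisting of the symbol $\infty$ and all functions
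\begin{equation} \label{eq:f}
  f(\lambda) = h_0 \lambda + h + \sum_{k=1}^d \frac{\delta_k}{h_k - \lambda}, \qquad h_0 \ge 0, \quad h \in \mathbb{R}, \quad \delta_k > 0, \quad h_1 < \ldots < h_d.
\end{equation}
We use the notation of~\cite{G17}. For a function~(\ref{eq:f}) put
\begin{equation*}
  (\ind f, h'_0) := \begin{cases} (2d + 1, 1/h_0), & h_0 > 0, \\ (2d, 1), & h_0 = 0, \end{cases} \qquad f_\downarrow(\lambda) := h'_0 \prod_{k=1}^d (h_k - \lambda), \qquad f_\uparrow := f f_\downarrow,
\end{equation*}
and for $f = \infty$ put $\ind f := -1$, $f_\downarrow := 0$, $f_\uparrow := -1$. Given a real-valued $q \in \mathscr{L}_2(0, \pi)$ and $f, F \in \mathscr{R}$, let $\mathscr{P}(q, f, F)$ stand for the equation~(\ref{eq:SL}) with the boundary conditions
\begin{equation} \label{eq:boundary}
  f_\downarrow(\lambda) y'(0) + f_\uparrow(\lambda) y(0) = 0, \qquad F_\downarrow(\lambda) y'(\pi) - F_\uparrow(\lambda) y(\pi) = 0.
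\end{equation}
Following~\cite{G20}, we also allow $F = \infty_\ell$ with an integer $\ell \ge 1$. This means that $\ell (\ell + 1) / (\pi - x)^2$ is added to the potential and the second condition in~(\ref{eq:boundary}) is replaced by square integrability near $\pi$. We write $\infty_0 := \infty$ and $\ind \infty_\ell := -\ell - 1$. Thus $\ind F$ can be any integer, and the regular problems are those with $\ind F \ge -1$.

Let $\{ \lambda_n \}_{n \ge 0}$ and $\{ \mu_n \}_{n \ge 0}$ be strictly increasing real sequences tending to infinity, and let $K \in \mathbb{Z}$. By a \emph{solution} of the two-spectra problem we mean a quadruple $(q, f, g, F)$ with $f, g \in \mathscr{R}$, $f \ne g$ and $\ind F = K$ such that these sequences are the spectra of $\mathscr{P}(q, f, F)$ and $\mathscr{P}(q, g, F)$ respectively.

To measure the failure of interlacing, list the union of the two sequences without repetitions as $t_0 < t_1 < \ldots$, and set
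\begin{equation*}
  \varepsilon_j := \begin{cases} (-1)^j & \text{if $t_j$ belongs only to $\{ \lambda_n \}$,} \\ (-1)^{j+1} & \text{if $t_j$ belongs only to $\{ \mu_n \}$,} \\ 0 & \text{if $t_j$ is a common term.} \end{cases}
\end{equation*}
The \emph{defect} $\mathfrak{d}$ of the two sequences is the number of zeros in $\{ \varepsilon_j \}$ plus the number of sign changes in what remains after these zeros are deleted. In particular, $\mathfrak{d} = 0$ exactly when the sequences are disjoint and interlace. The symbol $\ell_2(1/n)$ denotes any sequence $\{ x_n \}$ with $\{ n x_n \} \in \ell_2$, and all asymptotic formulas refer to large $n$.

\begin{theorem} \label{thm:existence}
The two-spectra problem has a solution if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] For some $L, M \in \frac{1}{2} \mathbb{Z}$ and $\sigma, \sigma' \in \mathbb{R}$,
\begin{equation} \label{eq:asymptotics}
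  \sqrt{\lambda_n} = n - L + \frac{\sigma}{\pi n} + \rem, \qquad \sqrt{\mu_n} = n - M + \frac{\sigma'}{\pi n} + \rem.
\end{equation}
\item[(ii)] If $M - L \in \mathbb{Z}$, then for some integer $r \ge 0$ and real $\nu \ne 0$,
\begin{equation} \label{eq:difference}
  \sqrt{\lambda_n} - \sqrt{\mu_{n + M - L}} = (n - L)^{-2 r - 1} \left( \nu + \rem \right).
\end{equation}
If $M - L \notin \mathbb{Z}$, nothing is required, and we set $r := -1/2$, $\nu := 1/\pi$.
\item[(iii)] The defect $\mathfrak{d}$ does not exceed the integer $w := L + M - K - r$.
\end{enumerate}
Every solution has $\ind f = 2L - K$ and $\ind g = 2M - K$.
\end{theorem}

Under (i) and (ii) the two sequences alternate from some point on, so $\mathfrak{d}$ is finite. Hence they are the spectra of a pair of regular problems if and only if $\mathfrak{d} \le L + M - r + 1$. If singularities are admitted, then \emph{the asymptotics alone are necessary and sufficient}.

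We next describe all solutions. The \emph{normalized product} of a real sequence $\{ \lambda_n \}_{n \ge 0}$ satisfying the first formula in~(\ref{eq:asymptotics}) is the entire function
\begin{equation} \label{eq:product}
  \Phi(\lambda) := -\pi^{\theta} \prod_{L < n < 0} \frac{1}{(n - L)^2} \prod_{0 \le n \le L} (\lambda_n - \lambda) \prod_{n \ge 0,\ n > L} \frac{\lambda_n - \lambda}{(n - L)^2},
\end{equation}
where $n$ runs over integers, $\theta = 1$ if $L \in \mathbb{Z}$, and $\theta = 0$ otherwise. Assume (i) and (ii). Let $\Psi$ be the normalized product of $\{ \mu_n \}$ (with $M$ in place of $L$), let $\Xi$ be the finite set of common terms of the two sequences, and put
\begin{equation*}
  \omega := (-1)^{\lfloor M - L \rfloor} \pi \nu, \qquad \Omega := \Phi' \Psi - \Phi \Psi'.
\end{equation*}
Denote by $\mathscr{A}$ the set of all pairs $(W, \{ \gamma(\xi) \}_{\xi \in \Xi})$, where $W$ is a real polynomial of degree $w$ with leading coefficient $\omega$ and the $\gamma(\xi)$ are real numbers, such that
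\begin{alignat}{2}
  &W(t_j) \Omega(t_j) > 0 &\qquad& \text{for all } t_j \notin \Xi, \label{eq:A_sign} \\
  &W(\xi) = 0, \quad \gamma(\xi) > \max \left\{ 0, \frac{W'(\xi) \Phi'(\xi)}{\Psi'(\xi)} \right\} && \text{for all } \xi \in \Xi. \label{eq:A_common}
\end{alignat}

\begin{theorem} \label{thm:all}
Suppose that {\rm (i)--(iii)} hold. Assign to each solution $(q, f, g, F)$ the polynomial $W := f_\downarrow g_\uparrow - f_\uparrow g_\downarrow$ and the norming constants $\gamma(\xi)$ of $\mathscr{P}(q, f, F)$ at the eigenvalues $\xi \in \Xi$ (see Section~\ref{sec:preliminaries}). This assignment is a bijection from the set of all solutions onto $\mathscr{A}$. The set $\mathscr{A}$ is a nonempty open convex subset of a real affine space of dimension $w$.
\end{theorem}

The zeros of $W$ are the points of $\mathbb{C}$ at which $f$ and $g$ take the same value in $\mathbb{C} \cup \{ \infty \}$. So for disjoint spectra the missing information is exactly the set of these points, counted with multiplicities. For example, let $\lambda_n = n^2$ for $n \ge 0$, $\mu_0 = 2$, and $\mu_n = (n + 1/2)^2$ for $n \ge 1$. Then $\mathfrak{d} = 2$ and $w = -K$, so no regular problems have these spectra. For $K = -2$ the solutions correspond to the polynomials $W(\lambda) = -(\lambda - a)(\lambda - b)$ with $0 < a < 1$ and $2 < b < 9/4$.

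Theorem~\ref{thm:all} tells us exactly when Borg's uniqueness theorem survives, for any finite number of spectra.

\begin{corollary} \label{cor:uniqueness}
Let $f_1, \ldots, f_k$, $k \ge 2$, be distinct elements of $\mathscr{R}$. The spectra of the problems $\mathscr{P}(q, f_j, F)$, $1 \le j \le k$, and the number $\ind F$ determine $q$, $f_1, \ldots, f_k$ and $F$ uniquely if and only if there is no $\lambda \in \mathbb{C}$ such that $f_1(\lambda) = \ldots = f_k(\lambda)$ in $\mathbb{C} \cup \{ \infty \}$.
\end{corollary}

It also settles the problem of~\cite{G18} without the disjointness assumption. Here each common eigenvalue imposes one equation on the spectra and contributes one continuous parameter to the set of solutions.

\begin{corollary} \label{cor:constant}
A solution with $f \ne \infty$ and $g = f + \alpha$, $\alpha \in \mathbb{R} \setminus \{ 0 \}$, exists if and only if
\begin{enumerate}
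\item[(a)] conditions {\rm (i)} and {\rm (ii)} hold with $L = M$ and $r \in \{ 0, 1 \}$;
\item[(b)] the two sequences interlace after their common terms are deleted;
\item[(c)] $\Phi'(\xi) = \Psi'(\xi)$ for every $\xi \in \Xi$;
\item[(d)] $d := w/2$ is an integer not smaller than the cardinality of $\Xi$.
\end{enumerate}
Such solutions are in one-to-one correspondence with the choices of a $d$-element set of real zeros of $\Psi - \Phi$ containing $\Xi$ (the poles of $f$) and of positive numbers $\gamma(\xi)$, $\xi \in \Xi$.
\end{corollary}

For $\Xi = \varnothing$ and $K \ge -1$ this is \cite[Theorem~1.1]{G18}, because $K = 2L - 2d - r \ge -1$ means $d \le L + (1 - r)/2$.

As in \cite{LG64} and~\cite{G18}, we reduce the two-spectra problem to the problem with one spectrum and norming constants, whose solution we take from \cite{G17}, \cite{G20}. Our treatment of the asymptotics follows~\cite{G18}. The new difficulty is that $g$ is no longer determined by $f$ and one constant. We construct it as a quotient of two polynomials, and then have to prove that it is a Herglotz--Nevanlinna function. We show that this follows from the signs of $W$ on the \emph{second} spectrum. A finite-dimensional relative of the case $g = \infty$, namely the reconstruction of a Jacobi matrix from its spectrum and that of a leading principal submatrix, was recently studied in~\cite{CG26}, where the solutions are also described by a convex set. We do not discuss stability; for the problem with norming constants see~\cite{Bo25}.

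Section~\ref{sec:preliminaries} contains the known results that we use, some identities, and a criterion for a rational function to belong to $\mathscr{R}$. Necessary conditions on the two spectra are derived in Section~\ref{sec:two_problems}. Theorems~\ref{thm:existence} and~\ref{thm:all} are proved in Section~\ref{sec:inverse}, and the corollaries in Section~\ref{sec:corollaries}. In Section~\ref{sec:distributional} we carry all these results over to distributional potentials. The appendix contains the estimates for normalized products.

\section{Preliminaries} \label{sec:preliminaries}

Fix a problem $\mathscr{P}(q, f, F)$. Let $\chi(x, \lambda)$ be the solution of its differential equation such that $\chi(\pi, \lambda) = F_\downarrow(\lambda)$ and $\chi'(\pi, \lambda) = F_\uparrow(\lambda)$ if $F \in \mathscr{R}$, and $\chi(x, \lambda) \sim (\pi - x)^{\ell + 1} / (2 \ell + 1)!!$ as $x \to \pi$ if $F = \infty_\ell$. The functions
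\begin{equation*}
  u(\lambda) := \chi(0, \lambda), \qquad v(\lambda) := \chi'(0, \lambda)
\end{equation*}
are entire, are real on the real line, do not depend on $f$, and have no common zeros. The eigenvalues $\lambda_n$ of $\mathscr{P}(q, f, F)$ are the zeros of its \emph{characteristic function}
\begin{equation*}
  \Phi := f_\downarrow v + f_\uparrow u.
\end{equation*}
Since $f_\downarrow$ and $f_\uparrow$ have no common zeros either, there are numbers $\beta_n \ne 0$ such that
\begin{equation} \label{eq:beta}
  \big( u(\lambda_n), v(\lambda_n) \big) = \beta_n \big( f_\downarrow(\lambda_n), -f_\uparrow(\lambda_n) \big).
\end{equation}
The \emph{norming constants} are
\begin{equation} \label{eq:gamma_def}
  \gamma_n = \gamma(\lambda_n) := \frac{\Phi'(\lambda_n)}{\beta_n}.
\end{equation}
By \cite[Lemma~2.1]{G17} and \cite[Subsection~2.3]{G20}, these are the norming constants of those papers, where they are defined as the squared norms of the eigenvectors of a self-adjoint operator.

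We rely on the following results of Guliyev. They are proved in~\cite{G17} and \cite[Lemma~A.1]{G18} for regular problems, and in \cite[Subsections~2.2, 4.1 and~4.4]{G20} in general.

\begin{theorem} \label{thm:known}
{\rm (a)} The eigenvalues of $\mathscr{P}(q, f, F)$ form a real sequence $\lambda_0 < \lambda_1 < \ldots$, the characteristic function is the normalized product of this sequence, and the norming constants are positive. With $I = \ind f$, $K = \ind F$, $L = (I + K)/2$ and some real $\sigma$,
\begin{equation} \label{eq:spectral_data}
  \sqrt{\lambda_n} = n - L + \frac{\sigma}{\pi n} + \rem, \qquad \gamma_n = \frac{\pi}{2} (n - L)^{2 I} \left( 1 + \rem \right).
\end{equation}

{\rm (b)} Conversely, let $I \ge -1$ and $K$ be integers and $L = (I + K)/2$. If a strictly increasing real sequence $\{ \lambda_n \}_{n \ge 0}$ and a positive sequence $\{ \gamma_n \}_{n \ge 0}$ satisfy~(\ref{eq:spectral_data}), then they are the eigenvalues and the norming constants of exactly one problem $\mathscr{P}(q, f, F)$. For this problem $\ind f = I$ and $\ind F = K$.
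\end{theorem}

In particular, $-u$ and $v$ are normalized products, since they are the characteristic functions of $\mathscr{P}(q, \infty, F)$ and $\mathscr{P}(q, 0, F)$. Let $C_j$ be the circle $|\lambda| = (j + 1/4)^2$. By Lemma~\ref{lem:G}(a), on the circles $C_j$ with large integer $j$ we have
\begin{equation} \label{eq:u_v}
  |u(\lambda)| \asymp |\lambda|^{K/2} e^{\pi |\im \sqrt{\lambda}|}, \qquad |v(\lambda)| \asymp |\lambda|^{(K + 1)/2} e^{\pi |\im \sqrt{\lambda}|},
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between two positive constants.

In Section~\ref{sec:inverse} we will meet a boundary condition $a(\lambda) y'(0) + b(\lambda) y(0) = 0$ about which we know only that $a$ and $b$ are real polynomials. For any such pair put
\begin{equation} \label{eq:Psi_W}
  \Psi := a v + b u, \qquad W := f_\downarrow b - f_\uparrow a.
\end{equation}
At each zero $\mu$ of $\Psi$ there is a unique number $\tau(\mu)$, possibly zero, such that
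\begin{equation} \label{eq:tau}
  \big( a(\mu), -b(\mu) \big) = \tau(\mu) \big( u(\mu), v(\mu) \big),
\end{equation}
and we set $\widetilde{\gamma}(\mu) := \tau(\mu) \Psi'(\mu)$. If $(a, b) = (g_\downarrow, g_\uparrow)$ with $g \in \mathscr{R}$, then $\Psi$ is the characteristic function of $\mathscr{P}(q, g, F)$ and the $\widetilde{\gamma}(\mu)$ are its norming constants.

\begin{lemma} \label{lem:identities}
We have
\begin{equation} \label{eq:vector}
  W \cdot (u, v) = \Psi \cdot (f_\downarrow, -f_\uparrow) - \Phi \cdot (a, -b).
\end{equation}
For every $n$ and every zero $\mu$ of $\Psi$,
\begin{equation} \label{eq:gamma_W}
  \gamma_n \Psi(\lambda_n) = W(\lambda_n) \Phi'(\lambda_n), \qquad \widetilde{\gamma}(\mu) \Phi(\mu) = -W(\mu) \Psi'(\mu).
\end{equation}
If a zero $\xi$ of $\Phi$ is a simple zero of $\Psi$, then $W(\xi) = 0$ and
\begin{equation} \label{eq:gamma_common}
  \left( \frac{\Phi'(\xi)}{\Psi'(\xi)} \right)^2 \widetilde{\gamma}(\xi) = \gamma(\xi) - \frac{W'(\xi) \Phi'(\xi)}{\Psi'(\xi)}.
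\end{equation}
\end{lemma}
\begin{proof}
The identity~(\ref{eq:vector}) is verified by substituting the definitions of $\Phi$, $\Psi$ and $W$. Evaluating it at $\lambda_n$ and at $\mu$, and using (\ref{eq:beta}), (\ref{eq:tau}) and $(u, v) \ne (0, 0)$, we get $W(\lambda_n) = \Psi(\lambda_n) / \beta_n$ and $W(\mu) = -\tau(\mu) \Phi(\mu)$. This gives~(\ref{eq:gamma_W}). If $\xi = \lambda_n$ is a zero of $\Psi$, then $W(\xi) = 0$, and differentiation of~(\ref{eq:vector}) at $\xi$ yields $W'(\xi) = \Psi'(\xi) / \beta_n - \tau(\xi) \Phi'(\xi)$. Multiplying by $\Phi'(\xi) / \Psi'(\xi)$ we obtain~(\ref{eq:gamma_common}).
\end{proof}

The next lemma is the main step of the paper. It reflects Pontryagin's theorem that a self-adjoint operator in a space with finitely many (and at least one) negative squares has a nonpositive eigenvector, but we give a direct proof.

\begin{lemma} \label{lem:herglotz}
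Let $a$ and $b$ be real polynomials. Suppose that every zero $\mu$ of $\Psi = a v + b u$ is real and satisfies $\widetilde{\gamma}(\mu) > 0$. Then $(a, b)$ is a nonzero constant multiple of $(g_\downarrow, g_\uparrow)$ for some $g \in \mathscr{R}$.
\end{lemma}
\begin{proof}
The hypothesis implies that the zeros of $\Psi$ are simple. It also implies that $a$ and $b$ have no common zeros, since such a zero would be a zero of $\Psi$ with $\tau = 0$. If $a \equiv 0$, then $b$ is a nonzero constant and we take $g = \infty$. Otherwise put $g := b/a$. We have to show that $g$ is of the form~(\ref{eq:f}).

Let $m := v/u$ and
\begin{equation*}
  H := -\frac{1}{m + g} = -\frac{a u}{\Psi}.
\end{equation*}
By~(\ref{eq:u_v}), $|m(\lambda)| \asymp |\lambda|^{1/2}$ on the circles $C_j$. The rational function $g$ is either bounded at infinity or grows at least like $|\lambda|$. In both cases $\max_{C_j} |H| \to 0$. The residue of $H$ at a zero $\mu$ of $\Psi$ equals $-\rho(\mu)$, where
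\begin{equation*}
  \rho(\mu) := \frac{\tau(\mu) u^2(\mu)}{\Psi'(\mu)} = \widetilde{\gamma}(\mu) \left( \frac{u(\mu)}{\Psi'(\mu)} \right)^2 \ge 0.
\end{equation*}
Integrating $H(\zeta) / (\zeta - \lambda)$ over $C_j$ we find that
\begin{equation*}
  H(\lambda) = \lim_{j \to \infty} \sum_{|\mu| < (j + 1/4)^2} \frac{\rho(\mu)}{\mu - \lambda}.
\end{equation*}
Since $H \not\equiv 0$, it has positive imaginary part in the upper half-plane, and hence so does $m + g$. The pair $(a, b) = (1, 0)$ satisfies the hypothesis of the lemma by Theorem~\ref{thm:known}(a), so the same is true of $m$.

Thus $m$ and $m + g$ are meromorphic Herglotz--Nevanlinna functions. Their poles are therefore real and simple, with negative residues, and their quotients by $\lambda$ have finite nonnegative limits as $\lambda \to \iu \infty$. For $m$ this limit is zero by~(\ref{eq:u_v}). It follows that $g = (m + g) - m$ has a representation~(\ref{eq:f}) with $h_0 \ge 0$ and real $\delta_k \ne 0$. It remains to prove that $\delta_k > 0$.

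Let $A := -\Res_{\lambda = h_k} m(\lambda)$. Then $A \ge 0$ and $A + \delta_k \ge 0$, so there is nothing to prove if $A = 0$. If $A > 0$, then $u(h_k) = a(h_k) = 0$, and hence $\Psi(h_k) = 0$. At the point $h_k$ we have $A = -v/u'$, $\delta_k = -b/a'$, $\tau = -b/v$ and $\Psi' = a' v + b u'$. Therefore
\begin{equation*}
  0 < \widetilde{\gamma}(h_k) = b^2(h_k) \left( \frac{1}{\delta_k} + \frac{1}{A} \right) = b^2(h_k) \frac{A + \delta_k}{A \delta_k},
\end{equation*}
which forces $\delta_k > 0$.
\end{proof}

\section{Properties of two problems with a common boundary condition} \label{sec:two_problems}

We first express condition (ii) in terms of the normalized products. Here and below we use the fact that (i) implies $\sqrt{\lambda_n} = (n - L)(1 + O(n^{-2}))$, and hence
\begin{equation} \label{eq:polynomial}
  W(\lambda_n) = (n - L)^{2 \deg W} \left( W_0 + \rem \right)
\end{equation}
for every nonzero polynomial $W$ with leading coefficient $W_0$.

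\begin{lemma} \label{lem:ratio}
Let two strictly increasing real sequences satisfy {\rm (i)}, and let $\Phi$ and $\Psi$ be their normalized products. Then {\rm (ii)} holds if and only if
\begin{equation} \label{eq:ratio}
  \frac{\Psi(\lambda_n)}{\Phi'(\lambda_n)} = \frac{2}{\pi} (n - L)^{2 E} \left( \omega_0 + \rem \right)
\end{equation}
for some integer $E$ and real $\omega_0 \ne 0$. In this case $E = M - L - r$ and $\omega_0 = \omega$.
\end{lemma}
\begin{proof}
Put $N := \lfloor M - L \rfloor$. By Lemma~\ref{lem:G}(b),
\begin{equation*}
  \Phi'(\lambda_n) = (-1)^n (n - L)^{2L} \left( \frac{\pi}{2} + \rem \right).
\end{equation*}
If $M - L \notin \mathbb{Z}$, then $n - L = (n + N) + 1/2 - M$, and Lemma~\ref{lem:G}(c) gives
\begin{equation*}
  \Psi(\lambda_n) = (-1)^{n + N} (n - L)^{2M + 1} \left( 1 + \rem \right).
\end{equation*}
So in this case~(\ref{eq:ratio}) always holds, with $E = M - L + 1/2$ and $\omega_0 = (-1)^N$, as claimed.

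If $M - L = N$, then $\Psi(\lambda_n) = (\lambda_n - \mu_{n+N}) \Psi'(\zeta_n)$ for some $\zeta_n$ between $\lambda_n$ and $\mu_{n+N}$. Since $\sqrt{\zeta_n} = (n + N) - M + O(1/n)$, Lemma~\ref{lem:G}(b) gives
\begin{equation*}
  \frac{\Psi(\lambda_n)}{\Phi'(\lambda_n)} = 2 (-1)^N \left( \sqrt{\lambda_n} - \sqrt{\mu_{n+N}} \right) (n - L)^{2N + 1} \left( 1 + \rem \right).
\end{equation*}
Hence~(\ref{eq:ratio}) is equivalent to~(\ref{eq:difference}) with the integer $r = N - E$ and $\pi \nu = (-1)^N \omega_0$. The inequality $r \ge 0$ is automatic, because the left-hand side of~(\ref{eq:difference}) tends to zero.
\end{proof}

\begin{lemma} \label{lem:direct}
Let $(q, f, g, F)$ be a solution of the two-spectra problem. Then {\rm (i)} and {\rm (ii)} hold, $\ind f = 2L - K$, $\ind g = 2M - K$, and the pair $(W, \{ \gamma(\xi) \})$ described in Theorem~\ref{thm:all} belongs to $\mathscr{A}$.
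\end{lemma}
\begin{proof}
Theorem~\ref{thm:known}(a) gives (i) and the formulas for the indices, and identifies the two characteristic functions with the normalized products $\Phi$ and $\Psi$. We apply Lemma~\ref{lem:identities} with $(a, b) = (g_\downarrow, g_\uparrow)$. Since $f \ne g$, the polynomial $W$ is nonzero. By~(\ref{eq:gamma_W}) we have $\Psi(\lambda_n) / \Phi'(\lambda_n) = W(\lambda_n) / \gamma_n$. Hence, by (\ref{eq:spectral_data}) and~(\ref{eq:polynomial}), the relation~(\ref{eq:ratio}) holds with $E = \deg W - \ind f$ and $\omega_0 = W_0$. Lemma~\ref{lem:ratio} now shows that (ii) holds, that $W_0 = \omega$, and that
\begin{equation*}
  \deg W = (2L - K) + (M - L - r) = w.
\end{equation*}
Finally, the norming constants of both problems are positive. Thus~(\ref{eq:A_sign}) follows from~(\ref{eq:gamma_W}), and~(\ref{eq:A_common}) follows from the last assertion of Lemma~\ref{lem:identities}.
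\end{proof}

\section{Inverse problem} \label{sec:inverse}

Throughout this section the two sequences satisfy (i) and (ii), and $\Phi$ and $\Psi$ are their normalized products. We first find out when $\mathscr{A}$ is nonempty.

Let $t_j \notin \Xi$, and let $c_j$ be the number of points of $\Xi$ below $t_j$. Then $\Phi$ and $\Psi$ together have $j + c_j$ zeros below $t_j$. Both functions are negative near $-\infty$ and have only simple zeros. So the nonzero one of the numbers $\Phi'(t_j) \Psi(t_j)$ and $\Phi(t_j) \Psi'(t_j)$ has the sign $-(-1)^{j + c_j}$, and
\begin{equation} \label{eq:sign}
  \sgn \Omega(t_j) = -(-1)^{c_j} \varepsilon_j.
\end{equation}
Since the two sequences eventually alternate, the right-hand side is eventually constant. By~(\ref{eq:ratio}),
\begin{equation} \label{eq:sign_infinity}
  \sgn \Omega(t_j) = \sgn \omega \qquad \text{for all large } j.
\end{equation}

\begin{lemma} \label{lem:A}
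The set $\mathscr{A}$ is nonempty if and only if $\mathfrak{d} \le w$. In this case it is an open convex subset of an affine space of dimension $w$, and $2L - K \ge -1$.
\end{lemma}
\begin{proof}
Let $c$ be the cardinality of $\Xi$ and $P(\lambda) := \prod_{\xi \in \Xi} (\xi - \lambda)$. The inequalities in~(\ref{eq:A_common}) hold whenever the $\gamma(\xi)$ are large enough, so only the existence of $W$ is in question. The polynomials vanishing on $\Xi$ are those of the form $W = -PV$. By~(\ref{eq:sign}), the condition~(\ref{eq:A_sign}) then becomes
\begin{equation} \label{eq:V}
  \varepsilon_j V(t_j) > 0 \qquad \text{whenever } \varepsilon_j \ne 0.
\end{equation}
The nonzero $\varepsilon_j$ change sign $\mathfrak{d} - c$ times. Hence~(\ref{eq:V}) implies $w - c = \deg V \ge \mathfrak{d} - c$.

Conversely, let $\mathfrak{d} \le w$. For each sign change, place one simple zero of $V$ strictly between the two corresponding points $t_j$. Place another $w - \mathfrak{d}$ zeros to the left of $t_0$, and normalize $V$ so that $W = -PV$ has leading coefficient $\omega$. Then $\deg W = w$, and $\varepsilon_j V(t_j)$ has the same sign for all $j$ with $\varepsilon_j \ne 0$. This sign is positive by~(\ref{eq:sign_infinity}). Thus $\mathscr{A} \ne \varnothing$.

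The pairs $(W, \{ \gamma(\xi) \})$ in which $W$ has degree $w$, has leading coefficient $\omega$ and vanishes on $\Xi$ form an affine space of dimension $(w - c) + c = w$. The set $\mathscr{A}$ is cut out of it by strict linear inequalities, so it is convex. By~(\ref{eq:sign_infinity}), on any bounded part of this space all but finitely many of these inequalities hold automatically. So $\mathscr{A}$ is open.

For the last assertion, fix a large $n$. By (i), and since $M - L \in \frac{1}{2} \mathbb{Z}$, the inequality $\lambda_i \le \mu_n$ implies $i - L \le n - M$. Consequently, in the increasing list of the non-common terms not exceeding $\mu_n$, the number of $\mu$'s minus the number of $\lambda$'s is at least $M - L$. This list therefore contains at least $M - L - 1$ pairs of adjacent $\mu$'s. Each such pair either encloses a common term or produces a sign change in $\{ \varepsilon_j \}$. Thus
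\begin{equation*}
  M - L - 1 \le \mathfrak{d} \le w = L + M - K - r,
\end{equation*}
and the integer $2L - K$ is at least $r - 1 \ge -3/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:existence} and~\ref{thm:all}]
In view of Lemmas~\ref{lem:direct} and~\ref{lem:A}, it suffices to show that under (i)--(iii) every pair $(W, \{ \gamma(\xi) \}) \in \mathscr{A}$ comes from exactly one solution. Given such a pair, define
\begin{equation} \label{eq:gamma_n}
  \gamma_n := \begin{cases} W(\lambda_n) \Phi'(\lambda_n) / \Psi(\lambda_n), & \lambda_n \notin \Xi, \\ \gamma(\lambda_n), & \lambda_n \in \Xi. \end{cases}
\end{equation}

\emph{Uniqueness.} If the pair comes from a solution $(q, f, g, F)$, then by~(\ref{eq:gamma_W}) the numbers~(\ref{eq:gamma_n}) are the norming constants of $\mathscr{P}(q, f, F)$. By Theorem~\ref{thm:known}(b) they determine $q$, $f$ and $F$, and hence $u$ and $v$. The identity~(\ref{eq:vector}) then determines $g_\downarrow$ and $g_\uparrow$.

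\emph{Construction of $q$, $f$ and $F$.} The numbers~(\ref{eq:gamma_n}) are positive by (\ref{eq:A_sign}) and~(\ref{eq:A_common}). Since $w - (M - L - r) = 2L - K$, Lemma~\ref{lem:ratio} and~(\ref{eq:polynomial}) give
\begin{equation*}
  \gamma_n = \frac{\pi}{2} (n - L)^{2 (2L - K)} \left( 1 + \rem \right).
\end{equation*}
Here $2L - K \ge -1$ by Lemma~\ref{lem:A}. Theorem~\ref{thm:known} therefore provides a problem $\mathscr{P}(q, f, F)$ with $f \in \mathscr{R}$ and $\ind F = K$ whose eigenvalues are $\lambda_n$, whose norming constants are $\gamma_n$, and whose characteristic function $f_\downarrow v + f_\uparrow u$ equals $\Phi$.

\emph{Construction of $g$.} Put
\begin{equation} \label{eq:a_b}
  a := \frac{f_\downarrow \Psi - W u}{\Phi}, \qquad b := \frac{f_\uparrow \Psi + W v}{\Phi}.
\end{equation}
We have $\Psi(\lambda_n) = \beta_n W(\lambda_n)$ for all $n$. Indeed, for $\lambda_n \notin \Xi$ this follows from (\ref{eq:gamma_def}) and~(\ref{eq:gamma_n}), and for $\lambda_n \in \Xi$ both sides vanish. By~(\ref{eq:beta}), both numerators in~(\ref{eq:a_b}) therefore vanish at all zeros of $\Phi$. These zeros are simple, so $a$ and $b$ are entire. By Lemma~\ref{lem:G}(a) and~(\ref{eq:u_v}), they are bounded by a power of $|\lambda|$ on the circles $C_j$ with large $j$. Cauchy's inequalities show that they are polynomials, and they are clearly real. Since $f_\downarrow v + f_\uparrow u = \Phi$, we get from~(\ref{eq:a_b})
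\begin{equation*}
  a v + b u = \Psi, \qquad f_\downarrow b - f_\uparrow a = W.
\end{equation*}
So the given functions $\Psi$ and $W$ are those attached to $(a, b)$ by~(\ref{eq:Psi_W}), and Lemma~\ref{lem:identities} applies.

The zeros of $\Psi$ are the real numbers $\mu_n$, and they are simple. If $\mu_n \notin \Xi$, then (\ref{eq:gamma_W}) and~(\ref{eq:A_sign}) give
\begin{equation*}
  \widetilde{\gamma}(\mu_n) = \frac{W(\mu_n) \Omega(\mu_n)}{\Phi^2(\mu_n)} > 0.
\end{equation*}
If $\mu_n \in \Xi$, then $\widetilde{\gamma}(\mu_n) > 0$ by (\ref{eq:gamma_common}) and~(\ref{eq:A_common}). Lemma~\ref{lem:herglotz} now yields $g \in \mathscr{R}$ and a constant $C \ne 0$ such that $(g_\downarrow, g_\uparrow) = C (a, b)$. The characteristic function of $\mathscr{P}(q, g, F)$ is $C \Psi$, so the spectrum of this problem is $\{ \mu_n \}$. By Theorem~\ref{thm:known}(a) its characteristic function is the normalized product of $\{ \mu_n \}$, whence $C = 1$. Thus $f_\downarrow g_\uparrow - f_\uparrow g_\downarrow = W$, and in particular $f \ne g$. We have obtained a solution that gives rise to the prescribed pair.
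\end{proof}

\section{Proofs of the corollaries} \label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:uniqueness}]
Let $\Phi_j$ be the characteristic function of $\mathscr{P}(q, f_j, F)$, and let $\lambda_n$ and $\gamma_n$ be the eigenvalues and the norming constants of $\mathscr{P}(q, f_1, F)$. For $2 \le j \le k$ let $W_j$ be the polynomial assigned to $(q, f_1, f_j, F)$ in Theorem~\ref{thm:all}. The points at which all the $f_j$ agree are the zeros of the monic greatest common divisor $D$ of $W_2, \ldots, W_k$.

Suppose that $D = 1$, and choose polynomials $B_i$ with $\sum_i B_i W_i = 1$. Consider another system of problems with the same spectra and the same $\ind F$, and mark the corresponding objects with a hat. The first and the $j$-th spectra are different for $j \ge 2$, so $\widehat{f}_1 \ne \widehat{f}_j$. By~(\ref{eq:gamma_W}),
\begin{equation} \label{eq:hat}
  \frac{W_j(\lambda_n)}{\gamma_n} = \frac{\Phi_j(\lambda_n)}{\Phi'_1(\lambda_n)} = \frac{\widehat{W}_j(\lambda_n)}{\widehat{\gamma}_n}.
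\end{equation}
Hence $W_i \widehat{W}_j = \widehat{W}_i W_j$ at all $\lambda_n$, and therefore identically. It follows that $\widehat{W}_j = R W_j$ with $R := \sum_i B_i \widehat{W}_i$. By Lemma~\ref{lem:direct}, $W_j$ and $\widehat{W}_j$ have the same degree and the same leading coefficient, so $R = 1$. For each $n$ some $W_j(\lambda_n)$ is nonzero, and~(\ref{eq:hat}) gives $\widehat{\gamma}_n = \gamma_n$. By Theorem~\ref{thm:all} the two systems coincide.

Suppose now that $\deg D \ge 1$. We modify the polynomials $W_j$ and the sequence $\{ \gamma_n \}$ in one of two ways.

If $D(\lambda_n) = 0$ for some $n$, then this $\lambda_n$ belongs to all $k$ spectra by~(\ref{eq:gamma_W}). We increase this $\gamma_n$ and change nothing else.

Otherwise, by the second identity in~(\ref{eq:gamma_W}), $D$ has no zeros on any of the spectra, and so $1/D$ is bounded on their union. We put $R := 1 + \varepsilon / D$ with a small $\varepsilon > 0$, and replace $W_j$ by the polynomial $R W_j$ and $\gamma_n$ by $R(\lambda_n) \gamma_n$. The degrees, the leading coefficients, and the signs and zeros of the $W_j$ on the spectra do not change. The finitely many strict inequalities in~(\ref{eq:A_common}) persist for small $\varepsilon$.

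In both cases, for every $j$ the new data belong to the set $\mathscr{A}$ of the first and the $j$-th spectra, and~(\ref{eq:gamma_n}) returns the new sequence $\{ \gamma_n \}$. This sequence does not depend on $j$ and differs from the old one. Hence the $k - 1$ solutions given by Theorem~\ref{thm:all} share one triple $(\widehat{q}, \widehat{f}_1, \widehat{F}) \ne (q, f_1, F)$, and they form a second system with the same spectra and the same index at $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
A non-common term $t_j$ has exactly $j - c_j$ non-common terms below it. So by~(\ref{eq:sign}), condition (b) means that $\Omega$ has the same sign at all non-common terms.

Consider a solution with $g = f + \alpha$, and let $f$ have $d$ finite poles. Then $L = M$,
\begin{equation*}
  W = \alpha f_\downarrow^2, \qquad \Psi - \Phi = \alpha f_\downarrow u.
\end{equation*}
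Thus $w = 2d$ and $r = 2L - K - w = \ind f - 2d \in \{ 0, 1 \}$, which gives (a). Since $W$ does not change sign, (b) follows from~(\ref{eq:A_sign}). If $\xi \in \Xi$, then $W(\xi) = 0$, so $f_\downarrow(\xi) = 0$; this gives (d). Moreover, $0 = \Phi(\xi) = f_\uparrow(\xi) u(\xi)$ implies $u(\xi) = 0$. So $\xi$ is a multiple zero of $\Psi - \Phi$, which is (c). The poles of $f$ form a $d$-element set of real zeros of $\Psi - \Phi$ containing $\Xi$. They determine $W$, and hence, together with the $\gamma(\xi)$, they determine the solution.

Conversely, assume (a)--(d). By~(\ref{eq:ratio}) the numbers $(\Psi - \Phi)(\lambda_n) = \Psi(\lambda_n)$ eventually alternate in sign, so $\Psi - \Phi$ has infinitely many real zeros. Take any $d$ of them, $h_1 < \ldots < h_d$, including all points of $\Xi$, and any positive numbers $\gamma(\xi)$. Put
\begin{equation*}
  p(\lambda) := \prod_{k=1}^d (h_k - \lambda), \qquad W := \omega p^2.
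\end{equation*}
No non-common term is a zero of $\Psi - \Phi$, so~(\ref{eq:A_sign}) follows from (b) and~(\ref{eq:sign_infinity}). The condition~(\ref{eq:A_common}) holds because $W(\xi) = W'(\xi) = 0$. We thus have a point of $\mathscr{A}$, and by Lemma~\ref{lem:A} and Theorem~\ref{thm:all} it comes from a solution $(q, f, g, F)$, for which $\ind f = \ind g = 2d + r$.

At each $h_k$ the function $W / \Phi$ takes the value $0$ and the function $\Psi / \Phi$ takes the value $1$; for $h_k \in \Xi$ the latter is condition (c). Dividing~(\ref{eq:vector}) by $\Phi$, we see that $g_\uparrow - f_\uparrow$ and $g_\downarrow - f_\downarrow$ vanish at all $h_k$. Both polynomials have degree at most $d$: for $r = 1$ this is because $f_\uparrow$ and $g_\uparrow$ have the same leading term $(-1)^d \lambda^{d+1}$. Hence $g_\uparrow - f_\uparrow = \alpha_1 p$ and $g_\downarrow - f_\downarrow = \alpha_2 p$ with constants $\alpha_1$ and $\alpha_2$, and the equality $f_\downarrow g_\uparrow - f_\uparrow g_\downarrow = \omega p^2$ becomes
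\begin{equation*}
  \alpha_1 f_\downarrow - \alpha_2 f_\uparrow = \omega p.
\end{equation*}
If $r = 1$, then $\alpha_2 = 0$ because $\deg f_\uparrow = d + 1$. If $r = 0$, then $\alpha_2 = 0$ because $f_\downarrow$ and $g_\downarrow$ have the same leading term $(-\lambda)^d$. Thus $\alpha_1 f_\downarrow = \omega p$, the poles of $f$ are $h_1, \ldots, h_d$, and $g - f = \alpha_1^2 / \omega$ is a nonzero constant.
\end{proof}

\section{Distributional potentials} \label{sec:distributional}

Let $s \in \mathscr{L}_2(0, \pi)$ be real-valued with $\int_0^\pi s(x) \,\du x = 0$, and put $y^{[1]} := y' - s y$. For $f, F \in \mathscr{R}$ consider, as in~\cite{G19}, the equation
\begin{equation*}
  -\big( y^{[1]} \big)' - s y^{[1]} - s^2 y = \lambda y
\end{equation*}
with the boundary conditions~(\ref{eq:boundary}) in which $y'$ is replaced by $y^{[1]}$. This is the Schr\"{o}dinger equation with the potential $s' \in \mathscr{W}_2^{-1}(0, \pi)$. We write $\ell_2(1)$ for a square summable sequence.

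\begin{theorem} \label{thm:distributional}
For these problems and $K \ge -1$, Theorems~\ref{thm:existence} and~\ref{thm:all} and Corollaries~\ref{cor:uniqueness} and~\ref{cor:constant} remain true, with $s$ in place of $q$, if (\ref{eq:asymptotics}) and~(\ref{eq:difference}) are replaced by
\begin{gather*}
  \sqrt{\lambda_n} = n - L + \ell_2(1), \qquad \sqrt{\mu_n} = n - M + \ell_2(1), \\
  \sqrt{\lambda_n} - \sqrt{\mu_{n + M - L}} = (n - L)^{-2 r - 1} \left( \nu + \ell_2(1) \right).
\end{gather*}
\end{theorem}
\begin{proof}
Define $\chi$, $u$ and $v$ as before, with quasi-derivatives in place of derivatives. The functions $u$ and $v$ are again real entire functions without common zeros. Apart from this, our proofs use the differential equation and the form of the remainders only through Theorem~\ref{thm:known}, Lemma~\ref{lem:G} and the relation $\sqrt{\lambda_n} = (n - L)(1 + O(n^{-2}))$, together with its analogue for $\mu_n$.

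By \cite[Subsections~2.2, 2.3, 4.1 and~5.1]{G19}, Theorem~\ref{thm:known} holds for the present problems and $I, K \ge -1$, with~(\ref{eq:spectral_data}) replaced by
\begin{equation*}
  \sqrt{\lambda_n} = n - L + \ell_2(1), \qquad \gamma_n = \frac{\pi}{2} (n - L)^{2 I} \left( 1 + \ell_2(1) \right).
\end{equation*}
Lemma~\ref{lem:G} is replaced by Lemma~\ref{lem:G_distributional}. Finally, $\sqrt{\lambda_n} = (n - L)(1 + O(n^{-1}))$, and $O(n^{-1})$ is square summable. The proofs in Sections~\ref{sec:preliminaries}--\ref{sec:corollaries} now apply word for word, with $\ell_2(1)$ in place of the remainders $\ell_2(1/n)$ and $O(1/n)$.
\end{proof}

\appendix
\section{Auxiliary results}

Let $PW$ denote the Paley--Wiener space of the functions $k(z) = \int_{-\pi}^{\pi} \widetilde{k}(t) e^{\iu z t} \,\du t$ with $\widetilde{k} \in \mathscr{L}_2(-\pi, \pi)$. If $k \in PW$, then $k' \in PW$ and $k(z) = o(e^{\pi |\im z|})$ as $|z| \to \infty$. By the Plancherel--P\'{o}lya inequality~\cite{L96}, $\{ k(z_n) \} \in \ell_2$ for every real sequence $z_n = n + O(1)$. We need one half of a lemma of Marchenko and Ostrovskii.

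\begin{lemma}[{\cite[Lemma~3.3]{MO75}, \cite[Lemma~3.4.2]{M77}}] \label{lem:MO}
If $x_n = n - A/n + \ell_2(1/n)$ and $y_n = n - 1/2 - B/n + \ell_2(1/n)$, then there are $k_1, k_2 \in PW$ such that
\begin{align*}
  \pi z \prod_{n=1}^{\infty} \frac{x_n^2 - z^2}{n^2} &= \sin \pi z + A \pi \frac{4z}{4z^2 - 1} \cos \pi z + \frac{k_1(z)}{z}, \\
  \prod_{n=1}^{\infty} \frac{y_n^2 - z^2}{(n - 1/2)^2} &= \cos \pi z - B \pi \frac{\sin \pi z}{z} + \frac{k_2(z)}{z}.
\end{align*}
\end{lemma}

For $L \ge -1/2$, part (b) of the next lemma is \cite[Lemma~A.3]{G18}.

\begin{lemma} \label{lem:G}
Let $\{ \eta_n \}_{n \ge 0}$ be a real sequence with $\sqrt{\eta_n} = n - L + \sigma / (\pi n) + \ell_2(1/n)$, where $L \in \frac{1}{2} \mathbb{Z}$ and $\sigma \in \mathbb{R}$. Let $G$ be its normalized product, and let $\{ \zeta_n \}$ be a real sequence.
\begin{enumerate}
\item[(a)] On the circles $C_j$ with large $j$ we have $|G(\lambda)| \asymp |\lambda|^{L + 1/2} e^{\pi |\im \sqrt{\lambda}|}$.
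\item[(b)] If $\sqrt{\zeta_n} = n - L + O(1/n)$, then
\begin{equation*}
  G'(\zeta_n) = (-1)^n (n - L)^{2L} \left( \frac{\pi}{2} + \rem \right).
\end{equation*}
\item[(c)] If $\sqrt{\zeta_n} = n + 1/2 - L + O(1/n)$, then
\begin{equation*}
  G(\zeta_n) = (-1)^n \left( n + \frac{1}{2} - L \right)^{2L + 1} \left( 1 + \rem \right).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G(z^2) = z^{2L + 1} S(z)$. We claim that for some $k \in PW$, as $|z| \to \infty$,
\begin{equation} \label{eq:S}
  S(z) = \sin \pi (z + L) - \frac{\sigma}{z} \cos \pi (z + L) + \frac{k(z)}{z} + O \left( \frac{e^{\pi |\im z|}}{|z|^2} \right).
\end{equation}
Deleting $\eta_0$ and renumbering the sequence replaces $L$ by $L - 1$, keeps $\sigma$, and, by~(\ref{eq:product}), divides $G(\lambda)$ by $\eta_0 - \lambda$. Hence it multiplies $S(z)$ by $-1 + O(z^{-2})$. So the validity of~(\ref{eq:S}) is not affected by deleting or adding initial terms. We may therefore assume that $L = -1$ or $L = -1/2$ and that the $\eta_n$ are positive and strictly increasing. In these cases~(\ref{eq:S}) follows from Lemma~\ref{lem:MO} with $A = B = -\sigma / \pi$.

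If $|z| = j + 1/4$, then the distance from $z + L$ to $\mathbb{Z}$ is at least $1/4$, and so $|\sin \pi (z + L)| \asymp e^{\pi |\im z|}$. This proves (a).

Put $z_n := \sqrt{\zeta_n}$. In case (c), the formula~(\ref{eq:S}) gives
\begin{equation*}
  S(z_n) = (-1)^n + \frac{k(z_n)}{z_n} + O(n^{-2}) = (-1)^n + \rem,
\end{equation*}
and it remains to note that $z_n = (n + 1/2 - L)(1 + O(n^{-2}))$.

The remainder in~(\ref{eq:S}) is holomorphic for $z \ne 0$, so by Cauchy's inequality its derivative is $O(z^{-2})$ on the real line. Thus for real $z \to +\infty$,
\begin{equation*}
  S'(z) = \pi \cos \pi (z + L) + \frac{\pi \sigma}{z} \sin \pi (z + L) + \frac{k'(z)}{z} + O(z^{-2}).
\end{equation*}
In case (b) we obtain $S(z_n) = O(1/n)$ and $S'(z_n) = (-1)^n \pi + \ell_2(1/n)$. The assertion now follows from $z_n = (n - L)(1 + O(n^{-2}))$ and
\begin{equation} \label{eq:G_prime}
  G'(z^2) = \frac{z^{2L}}{2} \left( S'(z) + (2L + 1) \frac{S(z)}{z} \right). \qedhere
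\end{equation}
\end{proof}

\begin{lemma} \label{lem:G_distributional}
Lemma~\ref{lem:G} remains true for $\sqrt{\eta_n} = n - L + \ell_2(1)$ if the remainders $O(1/n)$ and $\ell_2(1/n)$ in {\rm (b)} and {\rm (c)} are replaced by $\ell_2(1)$.
\end{lemma}
\begin{proof}
For positive strictly increasing sequences $x_n = n + \ell_2(1)$ and $y_n = n - 1/2 + \ell_2(1)$, the left-hand sides in Lemma~\ref{lem:MO} differ from $\sin \pi z$ and $\cos \pi z$ respectively by elements of $PW$ \cite[Lemma~3.2 and Section~4]{HM04}. Deleting or adding initial terms as above, we obtain
\begin{equation*}
  S(z) = \sin \pi (z + L) + k(z) + O \left( \frac{e^{\pi |\im z|}}{|z|^2} \right), \qquad k \in PW.
\end{equation*}
This gives (a), since $k(z) = o(e^{\pi |\im z|})$. In case (c) it gives $S(z_n) = (-1)^n + \ell_2(1)$. In case (b) it gives $S(z_n) = O(1)$ and $S'(z_n) = (-1)^n \pi + \ell_2(1)$, and we use~(\ref{eq:G_prime}). In both cases, replacing $z_n$ by its main term in the power of $z_n$ produces a factor $1 + O(1/n) = 1 + \ell_2(1)$.
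\end{proof}

\end{document}
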